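\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAw}{\mathsf{ACA}_0^\omega}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\leb}{\bm{\lambda}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\qf}{\mathrm{qf}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title[Lebesgue measure in higher order arithmetic]{A short proof of conservativity for the Lebesgue measure in higher order arithmetic}
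\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreuzer proved that Feferman's $\mu$, together with a Lebesgue measure on all subsets of the Cantor space, is $\Pi^1_2$-conservative over $\ACAw$. We give a short model-theoretic proof. Over any model of $\ACA$ we form the structure of those functionals which preserve arithmetical dependence on parameters, and we check that the Lebesgue measure is one of them. No numbers or sets of numbers are added, so conservativity follows for all second order sentences. We also recover program extraction and the extension by the Baire property.
\end{abstract}

\maketitle

Let $(\leb)$ be the axiom of higher order arithmetic which asserts that there is a Lebesgue measure defined on every subset of the Cantor space. Kreuzer \cite[Theorem~3]{Kre15} showed that $\ACAw+(\mu)+(\leb)$ is $\Pi^1_2$-conservative over $\ACAw$, and he obtained a matching program extraction theorem. The axiom has since been studied in connection with covering theorems by Normann and Sanders \cite{NS}.

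We prove that every model of $\ACA$ is the second order part of a model of $\ACAw+(\mu)+(\leb)$. This gives Kreuzer's theorem and removes the restriction to $\Pi^1_2$-sentences.

To our knowledge the only earlier proof is the original one. It eliminates extensionality, applies the functional interpretation, normalizes a whole quantifier-free derivation by the method of \cite{KK12}, and then replaces the occurrences of $\leb$ one after another. The replacement uses moduli of continuity, majorants, and a construction of points in sets of positive measure from \cite{ADR12}. None of these steps occurs below. The conservation proof uses only the completeness theorem and elementary facts about $\ACA$.

Models in which all sets are measurable were known before, see \cite[7.6.5]{Fef77}. As Kreuzer points out, the difficulty is to add the measure as a functional and to control the objects of lower type that can be defined from it. We avoid this by fixing the lower types first. At each higher type we admit \emph{every} functional that maps arithmetical families to arithmetical families. The presence of $\leb$ then comes down to a single closure property: the measure of an arithmetical set depends arithmetically on its parameters.

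The ingredients have the following sources. Proving conservativity by expanding a model of $\ACA$ to all finite types is due to Hunter \cite[Theorem~2.5]{Hun08}, who uses a term model; see \cite{ST26} for a recent application. Our type structure is instead an arithmetical version of the function spaces of quasi-Borel spaces \cite{HKSY17}. Related constructions are the C-spaces of \cite{EX16} and the logical relations of \cite{JT93}. The closure property goes back, over the standard numbers, to Tanaka \cite{Tan67} and Sacks \cite{Sac69}. Versions in formal arithmetic appear in \cite{ADR12} and \cite[Lemma~7]{Kre15}, and Borel sets are treated in \cite{Yu93}. We prove the version we need in full, by the classical approximation with clopen sets. What is new here is the combination.

Sections \ref{sec:log} and \ref{sec:meas} contain the definitions and the statements of the results. The measure is constructed in Section~\ref{sec:con} and the type structure in Section~\ref{sec:model}. They are put together in Section~\ref{sec:proof}. Section~\ref{sec:baire} deals with the Baire property.

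\section{Logical systems}\label{sec:log}

We use the systems of \cite{Kre15}; see also \cite{Koh05}. The finite types are generated from $0$ by forming $\rho\to\tau$, and we put $1:=0\to0$ and $2:=1\to0$. Only $=_0$ is primitive, and equality at higher types is defined pointwise. The terms of $T_0$ are built by application from zero, the successor, the combinators $\Pi,\Sigma$ of all types, and the recursor $R_0$ for numbers:
\[
\Pi xy=x,\qquad \Sigma xyz=xz(yz),\qquad R_00yz=y,\qquad R_0(x+1)yz=z(R_0xyz)x.
\]
G\"odel's $T$ has recursors of all types.

The axioms of $\ACAw$ are these equations, the successor and equality axioms, extensionality at all types, $\Sigma^0_1$-induction, $\Pi^0_1$-comprehension, and
\[
\QFAC^{1,0}\colon\qquad \forall f^1\,\exists n^0\,\varphi_\qf(f,n)\to\exists F^2\,\forall f^1\,\varphi_\qf(f,Ff)
\]
for quantifier-free $\varphi_\qf$. The schemata may contain parameters of any type. The axiom $(\mu)$ says that $\mu(f)$ is the least zero of $f^1$ if there is one, and is $0$ otherwise. This is the normalization of \cite[Section~4.1]{Kre15}; such a $\mu$ is definable from any functional that finds zeros.

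Models are many-sorted first order structures. By extensionality we may assume that their objects of type $\rho\to\tau$ are functions. The \emph{second order part} of a model of $\ACAw$ consists of its numbers and the zero sets of its type $1$ objects. It is a model of $\ACA$. By quantifier-free choice, the type $1$ objects are exactly the functions whose graphs lie in the second order part.

We call a sentence \emph{analytical} if all its variables have type $0$ or $1$ and its constants are those of $T_0$. In particular, $\Pi^1_2$-sentences are analytical.

\section{The measure axiom and the results}\label{sec:meas}

A set $Y$ of numbers is represented by the $0/1$-valued function $\chi_Y$ that vanishes exactly on $Y$. A functional $X^2$ represents the subset
\[
X^*:=\{Y\mid X(\chi_Y)=0\}
\]
of the Cantor space. Boolean operations and, with $\mu$, countable unions of such sets are given by terms. We write $[s]$ for the basic open set given by a finite sequence $s$, and $\sg(n):=\min(n,1)$. Reals are coded by fast converging sequences of rationals.

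The axiom $(\leb)$ states that there is a functional $\leb$ of type $2\to1$ such that, with equality and order taken between reals, the following hold for all $X^2$, $(X_i)_i$ and~$s$.
\begin{enumerate}[label=(L\arabic*)]
\item $\leb(X)\ge0$, and $\leb(X)=0$ if $\forall f^1\,X(f)\ne0$.
\item $\leb(\bigcup_iX_i')=\sum_i\leb(X_i')$, where $X_i':=X_i\setminus\bigcup_{j<i}X_j$.
\item $\leb([s])=2^{-\mathrm{lth}(s)}$.
\item $\leb(\sg\circ X)=\leb(f\mapsto X(\sg\circ f))=\leb(X)$.
\end{enumerate}
We also allow $\leb$ as a constant. Our results are the following.

\begin{theorem}\label{thm:model}
Every model of $\ACA$ is the second order part of a model of $\ACAw+(\mu)+(\leb)$.
\end{theorem}

\begin{theorem}\label{thm:cons}
$\ACAw+(\mu)+(\leb)$ is conservative over $\ACAw$ for analytical sentences, and in particular $\Pi^1_2$-conservative. If the sentences may also contain $\mu$, it is conservative over $\ACAw+(\mu)$.
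\end{theorem}

By completeness, Theorem~\ref{thm:model} gives the first half of the next statement. The second half follows because $\ACA$ is conservative over $\mathsf{PA}$ \cite[Section~IX.1]{Sim09}.

\begin{corollary}
$\ACAw+(\mu)+(\leb)$ is conservative over $\ACA$ and over $\mathsf{PA}$.
\end{corollary}

\begin{theorem}[Program extraction]\label{thm:ex}
Let $\varphi_\qf(f,x)$ be a quantifier-free formula without $\leb$ in which only $f,x$ are free. From a derivation of $\forall f^1\exists x^0\,\varphi_\qf(f,x)$ in $\ACAw+(\mu)+(\leb)$ one can compute a closed term $t\in T_0[\mu]$ with $\forall f\,\varphi_\qf(f,tf)$. If $\mu$ does not occur in $\varphi_\qf$, one can compute such a term in $T$.
\end{theorem}

\section{Construction of the measure on arithmetical sets}\label{sec:con}

Fix a model $\M=(M,\Sets)$ of $\ACA$, possibly nonstandard. Numbers, finite sets, sequences, reals and sums are those of $\M$, and $\Sets$ is its Cantor space. \emph{Arithmetical} means definable in $\M$, with parameters, by a standard second order formula without set quantifiers. An \emph{arithmetical family of sets} has the form
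\[
A_{\bar v}=\{Y\in\Sets\mid\varphi(Y,\bar v)\},
\]
where $\varphi$ is such a formula and $\bar v$ is a tuple of number and set variables.

A clopen set $C$ is a finite union of basic open sets. It is coded by a number, and its measure $|C|$ is a rational obtained by counting. Since $\ACA$ proves that the Cantor space is compact \cite[Section~IV.1]{Sim09}, every sequence $(E_i)$ of clopen sets satisfies
\begin{equation}\label{eq:compact}
C\subseteq\bigcup_iE_i\quad\Longrightarrow\quad|C|\le\sum_i|E_i|.
\end{equation}
For $A\subseteq\Sets$ and clopen $C$, write $A\sim_\varepsilon C$ if $A\symdiff C$ is covered by a sequence $(E_i)$ of clopen sets, coded in $\M$, with $\sum_i|E_i|\le\varepsilon$.

\begin{lemma}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item For every arithmetical family $A_{\bar v}$ there are clopen sets $C$ and $E_i$ witnessing $A_{\bar v}\sim_{2^{-k}}C$, whose codes are arithmetical functions of $(\bar v,k)$ and $(\bar v,k,i)$ respectively.
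\item Let $(A_n)$ be an arithmetical sequence of sets. For each $k$ there are $N$ and $C$ such that $\bigcup_nA_n\sim_{2^{-k}}C$ and $\bigcup_{n<l}A_n\sim_{2^{-k}}C$ for all $l\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by external induction on the defining formula, written with $\neg,\vee,\exists$. An atomic formula either is $t\in Y$ or does not contain $Y$. So it defines a clopen set, which we take as $C$, with all $E_i$ empty. For a negation, complement $C$ and keep the $E_i$.

Now let $A=\bigcup_nA_n$, where the $A_n$ have approximations that are arithmetical in $n$ as well. This covers $\exists n$, and it covers $\vee$ if we put $A_n=\emptyset$ for $n\ge2$. Given $k$, let $(E_{n,i})_i$ witness $A_n\sim_{2^{-k-n-2}}C_n$. The clopen sets $B_n:=C_n\setminus\bigcup_{j<n}C_j$ are disjoint, so $\sum_n|B_n|\le1$. By monotone convergence in $\ACA$ there is a least $N$ with $\sum_{n\ge N}|B_n|\le2^{-k-1}$. Put $C:=\bigcup_{n<N}C_n$.

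Let $U$ be either $A$ or $\bigcup_{n<l}A_n$ with $l\ge N$. A point outside all $E_{n,i}$ lies in $A_n$ exactly when it lies in $C_n$, for every $n$. Hence
\[
U\symdiff C\subseteq\bigcup_{n,i}E_{n,i}\cup\bigcup_{n\ge N}B_n.
\]
List the clopen sets on the right in one sequence. Their measures sum to at most $2^{-k-1}+2^{-k-1}$, and both this sequence and $C$ have been defined arithmetically from $\bar v$ and $k$. The case $U=A$ completes the induction. The same construction, applied to the approximations given by (i), proves (ii).
\end{proof}

\begin{proposition}\label{pro:measure}
One can assign a real $m(A)\ge0$ to each arithmetical set $A\subseteq\Sets$ so that the following hold.
\begin{enumerate}
\item $m(C)=|C|$ for clopen $C$.
\item For each arithmetical family $A_{\bar v}$, the relation $q\le m(A_{\bar v})$ is arithmetical in $\bar v$ and the rational $q$.
\item $m(\bigcup_nA_n)=\sum_nm(A_n)$ for each arithmetical sequence of disjoint sets.
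\end{enumerate}
\end{proposition}

\begin{proof}
If $A\sim_\varepsilon C$ and $A\sim_\delta C'$, the two covers together cover $C\symdiff C'$. By \eqref{eq:compact}, $|C|$ and $|C'|$ then differ by at most $\varepsilon+\delta$. So, for the approximations $A\sim_{2^{-k}}C_k$ from Lemma~\ref{lem:approx}(i), the rationals $|C_k|$ converge to a real $m(A)\ge0$, and
\begin{equation}\label{eq:m}
A\sim_\varepsilon C\quad\Longrightarrow\quad\bigl|m(A)-|C|\bigr|\le\varepsilon.
\end{equation}
Property \eqref{eq:m} determines $m(A)$. Thus $m(A)$ depends only on the set $A$ and not on its definition. We get (i) from $C\sim_0C$. We get (ii) because $q\le m(A)$ is equivalent to $\forall k\,(q\le|C_k|+2^{-k})$.

For (iii), first let $A,A'$ be disjoint, with $A\sim_\varepsilon C$ and $A'\sim_\varepsilon C'$. Then $A\cup A'\sim_{2\varepsilon}C\cup C'$ and $\emptyset\sim_{2\varepsilon}C\cap C'$. Since $|C\cup C'|+|C\cap C'|=|C|+|C'|$ and $\varepsilon>0$ is arbitrary, \eqref{eq:m} gives $m(A\cup A')=m(A)+m(A')$. By (ii), the reals $m(A_n)$ and $m(\bigcup_{n<l}A_n)$ form sequences in $\M$. So arithmetical induction on $l$ gives
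\[
m\Bigl(\bigcup_{n<l}A_n\Bigr)=\sum_{n<l}m(A_n).
\]
By Lemma~\ref{lem:approx}(ii) and \eqref{eq:m}, the left side converges to $m(\bigcup_nA_n)$.
\end{proof}

\section{Model theory}\label{sec:model}

\subsection{Admissible families}

Let $\Omega$ be the set of all assignments of values in $\M$ to the number and set variables of second order arithmetic. A \emph{family} in a set $D$ is a map $p\colon\Omega\to D$ that depends on only finitely many variables. Any other variable is \emph{fresh} for $p$. Functions act on families pointwise; in particular $(pq)(\omega):=p(\omega)(q(\omega))$.

By recursion on the type $\rho$ we define a set $D_\rho$ and the \emph{admissible} families in it.
\begin{itemize}
\item $D_0:=M$. A family $p$ in $D_0$ is admissible if the relation $p(\omega)=j$ is arithmetical in $\omega$ and $j$.
\item $D_{\rho\to\tau}$ is the set of all maps $F\colon D_\rho\to D_\tau$ such that $F\circ q$ is admissible for every admissible $q$. A family $p$ in $D_{\rho\to\tau}$ is admissible if $pq$ is admissible for every admissible $q$.
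\end{itemize}

\begin{lemma}\label{lem:adm}
\leavevmode
\begin{enumerate}
\item Constant families are admissible, and admissible families are closed under application.
\item If $F\colon D_{\rho_1}\times\dots\times D_{\rho_r}\to D_\tau$ takes tuples of admissible families to admissible families, then $F$, in curried form, belongs to $D_{\rho_1\to\dots\to\rho_r\to\tau}$.
\item A family $p$ of maps $M^r\to M$ is an admissible family in $D_{0\to\dots\to0}$ if and only if $p(\omega)(\bar n)=j$ is arithmetical in $\omega,\bar n,j$. In particular, $D_1$ consists of the functions with graph in $\Sets$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate from the definition.

(ii) We use induction on $r$, the case $r=1$ being the definition. For $a\in D_{\rho_1}$, the map $F(a,\cdot)$ lies in $D_{\rho_2\to\dots\to\rho_r\to\tau}$ by (i) and the induction hypothesis. If $q_1$ is admissible, then the family $F(q_1,\cdot)$ yields an admissible family when applied to any admissible $q_2,\dots,q_r$. By definition it is therefore admissible.

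(iii) For a number variable $n$, the family $\omega\mapsto\omega(n)$ is admissible. If $p$ is admissible, apply it to $r$ such families, using distinct fresh variables. This gives the required arithmetical definition. Conversely, suppose there is such a definition. Arithmetical functions are closed under substitution. Hence each $p(\omega)$ lies in $D_{0\to\dots\to0}$ by (ii), and $pq_1\cdots q_r$ is admissible whenever the $q_i$ are. The last claim follows by taking $p$ constant and using arithmetical comprehension.
\end{proof}

\subsection{The base system}

Let $\N$ be the structure with domains $D_\rho$ and ordinary function application.

\begin{proposition}\label{pro:base}
$\N$ is a model of $\ACAw+(\mu)$ with second order part $\M$.
\end{proposition}

\begin{proof}
We give the constants their usual meaning, and check with Lemma~\ref{lem:adm}(ii) that they belong to $\N$. For the successor this is clear, and for $\Pi$ and $\Sigma$ it is Lemma~\ref{lem:adm}(i). By Lemma~\ref{lem:adm}(iii), we can define $R_0$ by primitive recursion in $\M$ and $\mu$ by search in $\M$. The equation $R_0xyz=j$ says that there is a finite sequence $s$ with
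\[
s_0=y,\qquad s_{i+1}=z(s_i)(i)\ \text{ for }i<x,\qquad s_x=j.
\]
By Lemma~\ref{lem:adm}(iii), this is arithmetical when $x,y,z$ are admissible families. So is $\mu(f)=j$ when $f$ is an admissible family.

The axioms for the constants now hold, and the second order part is $\M$. Extensionality holds because the objects of higher type are functions, so that $=_\rho$ is identity.

If we assign admissible families to the variables of a term, its value is an admissible family by Lemma~\ref{lem:adm}(i). Consequently a formula with only number quantifiers becomes arithmetical when admissible families are assigned to its free variables; the bound variables are treated as fresh number variables. Taking constant families for the parameters, we see that $\N$ inherits $\Sigma^0_1$-induction and $\Pi^0_1$-comprehension from~$\M$.

Finally, assume $\forall f\,\exists n\,\varphi_\qf(f,n)$, and let $F(f)$ be the least such $n$. For admissible $p$ the relation $\varphi_\qf(p(\omega),n)$ is arithmetical, so $F\circ p$ is admissible. Thus $F\in D_2$, which gives $\QFAC^{1,0}$.
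\end{proof}

\subsection{Analytical sentences}

Analytical sentences may contain closed terms of high type. The following routine observation shows that these do no harm.

\begin{lemma}\label{lem:transfer}
Two models of $\ACAw$ with the same second order part satisfy the same analytical sentences. If both satisfy $(\mu)$, the sentences may contain $\mu$.
\end{lemma}

\begin{proof}
The models have the same objects of types $0$ and $1$. Relate their objects as follows: $\approx$ is equality at type $0$, and $F\approx G$ if $Fa\approx Gb$ whenever $a\approx b$. For functions of one or more numbers, $\approx$ is pointwise equality. The two interpretations of each constant are related. For zero, the successor, $\Pi$, $\Sigma$ and $\mu$ this is immediate. For $R_0$, the two functions $n\mapsto R_0nyz$ are type $1$ objects satisfying the same recursion, so they agree by induction. Application preserves $\approx$. Hence a type $0$ term with variables of types $0$ and $1$ has the same value in both models, and the claim follows by induction on formulas.
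\end{proof}

\section{The proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Proposition~\ref{pro:base}, it remains to find $\leb$ in $\N$. Let $p$ be an admissible family in $D_2$, and let $Y$ be a fresh set variable. The family $\omega\mapsto\chi_{\omega(Y)}$ is admissible by Lemma~\ref{lem:adm}(iii). Applying $p$ to it shows that
\begin{equation}\label{eq:star}
p(\omega)^*\text{ is an arithmetical family of sets.}
\end{equation}
In particular $X^*$ is arithmetical for every $X\in D_2$. Define
\[
\leb(X)(k):=\text{the least code of the rational }2^{-k-1}\lfloor2^{k+1}m(X^*)\rfloor.
\]
Then $\leb(X)$ codes the real $m(X^*)$. By \eqref{eq:star}, Proposition~\ref{pro:measure}(ii) and Lemma~\ref{lem:adm}(iii), the family $\leb\circ p$ is admissible for every admissible $p$. That is, $\leb\in D_{2\to1}$.

Conditions (L1) and (L3) follow from $m\ge0$ and Proposition~\ref{pro:measure}(i). The three functionals in (L4) represent the same set. For (L2), the map $X\mapsto X^*$ commutes with Boolean operations and countable unions. The sets $(X_i')^*$ are disjoint, and they form an arithmetical sequence by \eqref{eq:star} applied to $\omega\mapsto X'_{\omega(i)}$. So Proposition~\ref{pro:measure}(iii) applies.
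\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $\varphi$ be an analytical sentence that $\ACAw$ does not prove. By completeness it fails in some model $\K$ of $\ACAw$. Theorem~\ref{thm:model} provides a model of $\ACAw+(\mu)+(\leb)$ with the same second order part as $\K$, and by Lemma~\ref{lem:transfer} $\varphi$ fails there too. If $\varphi$ contains $\mu$, start from a model $\K$ of $\ACAw+(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Write $\varphi_\qf(f,x)$ as $ufx=_00$ with a closed term $u\in T_0[\mu]$, and let $tf:=\mu(uf)$. By Theorem~\ref{thm:cons}, $\ACAw+(\mu)$ proves $\forall f\exists x\,\varphi_\qf(f,x)$, and hence $\forall f\,\varphi_\qf(f,tf)$.

If $\mu$ does not occur in $\varphi_\qf$, then $\forall f\exists x\,\varphi_\qf(f,x)$ has a derivation in $\ACAw$, and we can find one by enumerating derivations. Now apply the known extraction theorem for $\ACAw$: from such a derivation one can compute a closed $t\in T$ with $\forall f\,\varphi_\qf(f,tf)$; see \cite[Section~11.3]{Koh08} together with \cite[Corollary~4.4(1)]{Koh99}.
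\end{proof}

\begin{remark}
The extraction theorem just quoted does not involve measure, and it is also the last step in \cite{Kre15}. There the derivation in $\ACAw$ is obtained by transforming the given one. Here it is found by search, and we claim no bound on its length.
\end{remark}

\section{Extension: the Baire property}\label{sec:baire}

Let $\mathsf{BP}$ state that for every $X^2$ there are an open set $G$ and a sequence of closed nowhere dense sets $H_n$, coded by type $1$ objects, such that $X^*\symdiff G\subseteq\bigcup_nH_n$. Kreuzer \cite[Section~6]{Kre15} showed that $\mathsf{BP}$ can be added in his theorems. In our setting the model does not have to be changed.

By \eqref{eq:star}, it suffices to find $G$ and $(H_n)$ for each arithmetical family $A_{\bar v}$, with codes arithmetical in $\bar v$. We use the same classical induction as Kreuzer. A clopen set needs no exceptional sets. For a countable union, take the union of the open sets and collect all the exceptional sets in one sequence. For the complement of $A$, let $G'$ be the union of the basic open sets disjoint from $G$; its code is arithmetical in that of $G$. The set $H:=\Sets\setminus(G\cup G')$ is closed and nowhere dense, and
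\[
(\Sets\setminus A)\symdiff G'\subseteq H\cup(A\symdiff G).
\]
So it is enough to add $H$ to the exceptional sets. Thus $\N$ satisfies $\mathsf{BP}$, and the proofs of Section~\ref{sec:proof} give the following.

\begin{theorem}
Theorems \ref{thm:model}, \ref{thm:cons} and \ref{thm:ex} hold with $(\leb)+\mathsf{BP}$ in place of $(\leb)$.
\end{theorem}

\end{document}
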